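\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Lift}{\mathcal L}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Towers of hyperbolic type via independent words]{Thermodynamics of Towers of Hyperbolic Type via Independent Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Pesin, Senti and Zhang on maps with inducing schemes of hyperbolic type. It asserts that a potential satisfying their conditions has a unique equilibrium measure among liftable measures, that this measure satisfies the central limit theorem and, for aperiodic schemes, mixes exponentially, and that under two further conditions all measures of large entropy charging the base are liftable. We construct the equilibrium measure explicitly by concatenating independent random words, and we read off its ergodic properties from the construction. Neither transfer operators nor a reduction to one-sided sequences are used. We then obtain liftability from a first moment estimate, which shows that the tower has only finitely many points above a typical two-sided orbit.
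\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space $X$ and let $\varphi$ be a real function on $X$, the \emph{potential}. An \emph{equilibrium measure} for $\varphi$ in a given class of invariant probability measures is a member of the class that maximizes
$$
\En(\mu):=h_\mu(f)+\int\varphi\,d\mu .
$$
If $f$ has an inducing scheme, the natural class consists of the \emph{liftable} measures, those that come from the induced map. Pesin and Senti \cite{PS08} treated schemes of expanding type, and Pesin, Senti and Zhang \cite{PSZ} treated schemes of hyperbolic type, which include Young towers. The main theorem of \cite{PSZ} has two parts. The first \cite[Theorem 4.7]{PSZ} gives existence, uniqueness and ergodic properties of the equilibrium measure among liftable measures. The second \cite[Theorem 5.1]{PSZ} shows that measures of large entropy are liftable. They are combined in \cite[Theorem 5.8]{PSZ}. We give new proofs of both parts.

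The known proof of the first part makes the potential one-sided by the lemma of Sinai and Bowen \cite{Bow75}. It then applies Sarig's transfer operator theory of countable Markov shifts \cite{Sar99,Sar03}, and returns to $f$ by means of \cite{PS08}. The ergodic properties require, in addition, Young's theorems on towers \cite{You98,You99}. The later papers \cite{SZ,CWZ} build on the same results. We replace this chain by one identity, \eqref{cut} below, which writes the Gibbs weight of a word as a sum, over all ways of cutting the word, of products of non-negative weights of the pieces. The weights of the pieces turn out to form a probability vector. Concatenating independent pieces produces the Gibbs measure, and the ergodic properties become statements about independent random variables.

The expansion behind \eqref{cut} is that of Fortuin and Kasteleyn \cite{FK72}. Regenerative representations of a given Gibbs measure or transition kernel are due to Lalley \cite{Lal86} and Berbee \cite{Ber87}; see also \cite{CFF02}. Closest to our argument is the factorization of unnormalized weights by ``memory percolation'' in \cite[Appendix C]{OV} and \cite[Section 7]{AOV}. Towers over independent sequences were used to prove limit theorems for a given measure in \cite{Kor,CDKM}. The point here is that the expansion can be applied directly to the two-sided potential, before any measure is known, and that it then yields the whole first part at once.

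The proof of the second part in \cite{PSZ} follows Keller \cite{Kel89} and Zweim\"uller \cite{Zwe05}. It pushes a measure up the tower and, if the mass escapes, bounds the entropy of a non-compact set by counting partial codings. Other lifting criteria can be found in \cite{Pin,CWZ}. We work instead on the natural extension and look at a single inducing block covering time zero. The Brin--Katok formula shows that almost surely there are only finitely many such blocks, and a measure with finite fibers lifts at once. No concatenations of blocks have to be counted.

One assertion of \cite{PSZ} needs the correction pointed out by Shahidi and Zelerowicz \cite{SZ}. Decay of correlations requires the inducing times to have greatest common divisor one, and it requires the observables to be regular on each level of the tower. We prove it in this form, and Remark~\ref{necessary} shows that it is false otherwise. All the other assertions are proved under the original hypotheses.

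The paper is organized as follows. Section 2 recalls inducing schemes and proves the entropy formula for them. Section 3 constructs Gibbs measures on the two-sided full shift from independent words. Section 4 proves the first part of the main theorem (Theorem~\ref{main}) and Section 5 proves the second (Theorems~\ref{lift} and \ref{combined}). Results of \cite{PSZ} are numbered as in the arXiv version, and none of them is used in the proofs.

\section{Inducing schemes and their towers}

Throughout, $f$ is a continuous map of a compact metric space $(X,d)$ with $h_{top}(f)<\infty$. Invariant measures are Borel probability measures, and $C$ denotes a constant that may change from line to line.

Let $S$ be a countable family of disjoint Borel sets, let $W$ be their union, and let $\tau\colon S\to\N$. Put $\tau(x)=\tau(J)$ for $x\in J\in S$ and $\tau(x)=0$ for $x\notin W$. The pair $\{S,\tau\}$ is an \emph{inducing scheme of hyperbolic type} if the following hold.
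\begin{enumerate}
\item[{\bf (I1)}] The union of the sets $f^{\tau(J)}(J)$ is $W$, and each $f^{\tau(J)}|J$ extends to a homeomorphism of a neighborhood of $J$.
\item[{\bf (I2)}] For each $a\in S^\Z$ there is exactly one sequence $(x_n(a))_{n\in\Z}$ with $x_n(a)\in\overline{a_n}$ and $f^{\tau(a_n)}(x_n(a))=x_{n+1}(a)$. Its terms with $n\le0$ determine $a$.
\end{enumerate}
The \emph{induced map} $F\colon W\to W$ is $F(x)=f^{\tau(x)}(x)$. The \emph{coding map} $\pi(a):=x_0(a)$ is continuous, because $a\mapsto(x_n(a))$ has closed graph and $X^\Z$ is compact. Let $\sigma$ be the left shift and let
$$
\check S:=\{a\in S^\Z\colon x_n(a)\in a_n\text{ for all }n\},
$$
an invariant Borel set. Two further conditions are imposed in \cite{PSZ}.
\begin{enumerate}
\item[{\bf (I3)}] Every ergodic $\sigma$-invariant measure that charges all non-empty open sets gives full measure to $\check S$.
\item[{\bf (I4)}] $F$ has a periodic point.
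\end{enumerate}
The map $a\mapsto(x_n(a))$ is a Borel bijection from $\check S$ onto the set of two-sided $F$-orbits, and its inverse is the itinerary. Thus $(\check S,\sigma)$ is the natural extension of $(W,F)$. In particular, $\pi_*$ is an entropy preserving bijection between their ergodic measures, and we may work on $\check S$.

The \emph{tower} of integrable height $t\ge1$ over an ergodic system $(\Omega,R,\mathbb P)$ is the set $\{(\omega,j)\colon 0\le j<t(\omega)\}$. The tower map $T$ raises $j$ by one, except at the top, where it sends $(\omega,j)$ to $(R\omega,0)$. The normalized product of $\mathbb P$ and counting measure is $T$-invariant and ergodic.

Let $Y:=\{f^k(x)\colon x\in W,\ 0\le k<\tau(x)\}$. A function $g$ on $Y$ has the \emph{induced function} $\bar g(x):=\sum_{k<\tau(x)}g(f^kx)$ on $W$. Write $\tau(a):=\tau(a_0)$. For an ergodic measure $\eta$ on $\check S$ with $Q_\eta:=\int\tau\,d\eta<\infty$, define a measure $\Lift(\eta)$ on $Y$ by
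\begin{equation}\label{kac}
\int g\,d\Lift(\eta)=\frac1{Q_\eta}\int\bar g\circ\pi\,d\eta\qquad(g\ge0).
\end{equation}
The measures of this form are the \emph{liftable} ones, and $\mathcal M_L(f,Y)$ denotes their class. The following formula is known \cite{Zwe05}; we include a proof.

\begin{prop}\label{abramov}
The measure $\mu=\Lift(\eta)$ is $f$-invariant and ergodic, and $h_\eta(\sigma)=Q_\eta\,h_\mu(f)$.
\end{prop}

\begin{proof}
Let $(T,\lambda)$ be the tower of height $\tau$ over $(\check S,\sigma,\eta)$. The map $\Pi(a,k)=f^k\pi(a)$ carries $T$ to $f$ and $\lambda$ to $\mu$, which proves the first claim. Abramov's formula for towers \cite{Abr59} gives $h_\lambda(T)=h_\eta(\sigma)/Q_\eta$.

Let $\mathcal G$ be the $\sigma$-algebra generated by the maps $\Pi\circ T^n$, $n\in\Z$. The corresponding factor is the natural extension of $(f,\mu)$, so the Abramov--Rokhlin formula \cite{AR62} reads $h_\lambda(T)=h_\mu(f)+h_\lambda(T\,|\,\mathcal G)$. Since the partition by $(a_0,k)$ generates, it suffices to show that $h_\lambda(T,\xi\,|\,\mathcal G)=0$ for each finite partition $\xi$ depending only on $(a_0,k)$. Once $k$ is known, $\mathcal G$ determines the point $\pi(a)=\Pi T^{-k}(a,k)$, hence its itinerary $(a_i)_{i\ge0}$, hence the whole forward $\xi$-name. Conditioning on $\min(k,N)$ therefore gives
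$$
H_\lambda\Big(\bigvee_{i=0}^{n-1}T^{-i}\xi\,\Big|\,\mathcal G\Big)\le\log(N+1)+n\,\lambda\{k\ge N\}\log\sharp\,\xi .
$$
Divide by $n$, let $n\to\infty$, and then let $N\to\infty$.
\end{proof}

\section{Thermodynamics of the two-sided full shift}

Let $\A$ be the set of non-empty finite words over $S$. A word $w=w_0\dots w_{n-1}$ has length $|w|=n$ and defines the cylinder $[w]=\{a\colon a_i=w_i,\ 0\le i<n\}$. For $\Psi\colon S^\Z\to\R$ put $\Psi_n:=\sum_{i=0}^{n-1}\Psi\circ\sigma^i$ and
$$
V_n=V_n(\Psi):=\sup\{|\Psi(a)-\Psi(b)|\colon a_i=b_i\text{ for }|i|<n\},\qquad n\ge1 .
$$
The function $\Psi$ has \emph{summable variations} if $\sum_{n\ge1}V_n<\infty$, and is \emph{locally H\"older} if $V_n\le Cr^n$ for some $0<r<1$. Its \emph{Gurevich pressure} is
$$
P_G(\Psi):=\lim_{n\to\infty}\frac1n\log\sum_{\sigma^na=a,\ a_0=J}e^{\Psi_n(a)},
$$
where $J\in S$ is fixed. An invariant measure $\nu$ is a \emph{Gibbs measure} if, for some $C_0$,
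\begin{equation}\label{gibbs}
C_0^{-1}\le\frac{\nu[w]}{\exp(\Psi_n(a)-nP_G(\Psi))}\le C_0\qquad(|w|=n,\ a\in[w]).
\end{equation}
In that case, with $K=C_0^2$,
\begin{equation}\label{product}
\nu[w]\le K^{n}\,\nu[w_0]\cdots\nu[w_{n-1}].
\end{equation}

For $\omega\in\A^\Z$ let $c(\omega)\in S^\Z$ be the concatenation of the words $\omega_i$, with $\omega_0$ starting at position $0$. Let $p$ be a probability vector on $\A$ with finite mean length $\ell=\sum|w|p(w)$. Form the tower of height $|\omega_0|$ over the Bernoulli shift $(\A^\Z,\sigma,p^\Z)$, and let $\nu_p$ be the image of its measure under $(\omega,j)\mapsto\sigma^jc(\omega)$. The measure $\nu_p$ is $\sigma$-invariant and ergodic.

\begin{thm}\label{shift}
Let $\Psi$ have summable variations. Then $P_G(\Psi)$ is finite if and only if $\sum_{J\in S}\sup_{[J]}e^\Psi<\infty$. In that case there is a probability vector $p$ on $\A$, of finite mean length and positive on one-letter words, such that $\nu=\nu_p$ has the following properties.
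\begin{enumerate}
\item $\nu$ is a Gibbs measure for $\Psi$.
\item Every invariant measure $\eta$ with $\int\Psi\,d\eta>-\infty$ satisfies
$$h_\eta(\sigma)+\int\Psi\,d\eta\le P_G(\Psi),$$
and equality implies $\eta=\nu$.
\item If $h_\nu(\sigma)<\infty$, then $\Psi\in L^1(\nu)$ and equality holds for $\nu$.
\item If $\Psi$ is locally H\"older, then $p(w)\le C\theta^{|w|}\nu[w]$ for some $\theta<1$.
\end{enumerate}
\end{thm}

We first define $p$ and establish two lemmas about it. For $k\ge0$ let
$$
\psi_k(a):=\inf\{\Psi(b)\colon b_i=a_i\text{ for }|i|\le k\}.
$$
These functions increase with $k$, and $0\le\Psi-\psi_k\le V_{k+1}$. The \emph{weight} of a word $w$ of length $n$ is
$$
z(w):=\exp\sum_{i=0}^{n-1}\psi_{\min(i,\,n-1-i)}(\sigma^ia),\qquad a\in[w],
$$
which does not depend on the choice of $a$. With $D:=\exp(2\sum_kV_k)$ we have
\begin{equation}\label{distortion}
z(w)\le e^{\Psi_n(a)}\le Dz(w)\qquad(a\in[w]).
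\end{equation}
Monotonicity in $k$ and \eqref{distortion} give $z(v)z(w)\le z(vw)\le D^2z(v)z(w)$. Hence the sums $Z_n:=\sum_{|w|=n}z(w)$, with $Z_0:=1$, satisfy
$$
Z_mZ_n\le Z_{m+n}\le D^2Z_mZ_n .
$$
The sum defining $P_G(\Psi)$ lies between $z(J)Z_{n-1}$ and $D^2z(J)Z_{n-1}$. So $P_G(\Psi)=\lim\frac1n\log Z_n$, and this is finite exactly when $Z_1$ is. By \eqref{distortion}, this proves the first assertion of the theorem. For the rest of the section we subtract a constant from $\Psi$ so that $P_G(\Psi)=0$. As $Z_n$ is supermultiplicative and $D^2Z_n$ is submultiplicative, we then have
\begin{equation}\label{Zn}
D^{-2}\le Z_n\le1 .
\end{equation}

A \emph{bond} of $w$ is an integer interval $I=[i-k,i+k]\subset[0,n-1]$ of radius $k\ge1$. Its \emph{strength}
$$
u_I:=(\psi_k-\psi_{k-1})(\sigma^ia)\in[0,V_k],\qquad a\in[w],
$$
depends only on the letters of $w$ in $I$. Telescoping and expanding the product, we get
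\begin{equation}\label{expand}
z(w)=\prod_iz(w_i)\prod_Ie^{u_I}=\prod_iz(w_i)\sum_\Gamma\prod_{I\in\Gamma}(e^{u_I}-1),
\end{equation}
where $\Gamma$ runs over all sets of bonds of $w$. Call $\Gamma$ \emph{connected} if every pair $\{i,i+1\}\subset[0,n-1]$ lies in a bond of $\Gamma$. Define $p(w)\ge0$ to be the right side of \eqref{expand} with the sum restricted to connected $\Gamma$. For a single letter, $p(J)=z(J)>0$.

\begin{lem}\label{renewal}
The vector $p$ is a probability vector of finite mean length, and
\begin{equation}\label{cut}
z(w)=\sum_{m\ge1}\ \sum_{\substack{v_1,\dots,v_m\in\A\\ v_1\cdots v_m=w}}p(v_1)\cdots p(v_m).
\end{equation}
\end{lem}

\begin{proof}
Given $\Gamma$, cut $w$ between $i$ and $i+1$ whenever no bond of $\Gamma$ contains both. This is a bijection from sets of bonds to factorizations of $w$ with a connected set of bonds on each factor, and \eqref{cut} follows.

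Put $\hat p(s):=\sum_wp(w)s^{|w|}$ for $0<s<1$. By \eqref{cut}, $\sum_{m\ge0}\hat p(s)^m=\sum_{n\ge0}Z_ns^n$. By \eqref{Zn} this sum is finite and at least $D^{-2}/(1-s)$. Therefore
$$
0<1-\hat p(s)\le D^2(1-s).
$$
Letting $s\uparrow1$ gives $\sum p(w)=1$ and then $\sum|w|p(w)\le D^2$.
\end{proof}

\begin{lem}\label{gap}
If $\Psi$ is locally H\"older, then $p(w)\le C\theta^{|w|}z(w)$ for some $\theta<1$.
\end{lem}

\begin{proof}
By \eqref{expand}, $p(w)/z(w)$ is the probability that $\Gamma$ is connected when each bond $I$ is included independently with probability $1-e^{-u_I}$. This probability can only increase if every bond of radius $k$ is given strength $V_k$. Call its new value $q_n$, where $n=|w|$.

Consider \eqref{expand} with these strengths and with every $z(w_i)$ replaced by $\exp(-\sum_kV_k)$. There are $\max(n-2k,0)$ bonds of radius $k$, so the total weight is
$$
\beta_n=\exp\Big(-\sum_{k\ge1}V_k\min(n,2k)\Big),
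$$
and the connected sets contribute $\beta_nq_n$. Cutting as in Lemma~\ref{renewal} gives
$$
\sum_{n\ge1}\beta_nq_ns^n=1-\frac1{B(s)},\qquad B(s):=\sum_{n\ge0}\beta_ns^n\qquad(|s|<1).
$$
The numbers $\beta_n$ decrease exponentially fast to $\beta=\exp(-2\sum_kkV_k)>0$. Hence $B(s)-\beta/(1-s)$ is holomorphic in a disk of radius greater than $1$, and $1/B$ extends holomorphically across $s=1$. By Pringsheim's theorem, a power series with non-negative coefficients and radius of convergence $1$ is singular at $s=1$. So the series on the left has radius greater than $1$. Since $\beta_n\ge\beta$, we get $q_n\le C\theta^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
(1) Let $(T,\lambda)$ be the tower defining $\nu$, and let $\Delta_0$ be its base, so that $\lambda(\Delta_0)=1/\ell$. Fix $w$ of length $n$ and let $E$ be the preimage of $[w]$ in the tower. By \eqref{cut}, $z(v)$ is the probability that $\omega_0\cdots\omega_{m-1}=v$ for some $m$. Thus, for $k,k'\ge0$,
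$$
\lambda(T^k\Delta_0\cap E\cap T^{-n-k'}\Delta_0)=\frac1\ell\sum_{|v|=k,\ |v'|=k'}z(vwv').
$$
Taking $k=k'=0$ gives $\nu[w]\ge z(w)/\ell$. By \eqref{distortion} and \eqref{Zn}, the right side never exceeds $D^3z(w)/\ell$. By ergodicity, the Ces\`aro limit of the left side, first in $k$ and then in $k'$, is $\nu[w]/\ell^2$. Hence
\begin{equation}\label{comparable}
\ell^{-1}z(w)\le\nu[w]\le\ell D^3z(w),
\end{equation}
and \eqref{gibbs} follows from \eqref{distortion}.

(2) We use the relative entropy form of Bowen's argument \cite{Bow75}. The function $\Psi$ is bounded above, so it is $\eta$-integrable. By \eqref{gibbs},
$$
-\sum_{|w|=n}\eta[w]\log\nu[w]=-n\int\Psi\,d\eta+O(1).
$$
By Jensen's inequality, $H_n(\eta):=-\sum_{|w|=n}\eta[w]\log\eta[w]$ is at most the left side. So it is finite, and
\begin{equation}\label{relative}
0\le R_n:=\sum_{|w|=n}\eta[w]\log\frac{\eta[w]}{\nu[w]}=-H_n(\eta)-n\int\Psi\,d\eta+O(1).
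\end{equation}
Since $h_\eta(\sigma)=\lim H_n(\eta)/n=\inf H_n(\eta)/n$, this proves the inequality. It also shows that in the case of equality $R:=\sup R_n$ is finite. The log-sum inequality then gives
$$
\eta(E)\log\frac1{\nu(E)}\le R+\log2
$$
for every union $E$ of cylinders of the same length. By invariance the bound holds for all sets depending on finitely many coordinates. These approximate every Borel set in $\eta+\nu$, so $\eta\ll\nu$. As $\nu$ is ergodic, $\eta=\nu$.

(3) Let $\xi$ be a finite partition depending only on $a_0$. Summing \eqref{product} gives $\nu(\bigcap_{i<n}\sigma^{-i}E_i)\le K^n\prod_{i<n}\nu(E_i)$ for $E_i\in\xi$. Hence $h_\nu(\sigma)\ge H_\nu(\xi)-\log K$. Refining $\xi$ shows that $H_1(\nu)<\infty$, and \eqref{gibbs} with $n=1$ gives $\Psi\in L^1(\nu)$. Now apply \eqref{relative} to $\eta=\nu$, for which $R_n=0$.

(4) Combine Lemma~\ref{gap} with \eqref{comparable}.
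\end{proof}

\section{Thermodynamics of maps with inducing schemes}

Let $\varphi\colon X\to\R$ be a Borel function and put
$$
P_L:=\sup\{\En(\mu)\colon\mu\in\mathcal M_L(f,Y)\}.
$$
As in \cite{PSZ}, this definition presupposes that the integrals $\int\varphi\,d\mu$ exist; they may be infinite. The conditions on the potential are the following.
\begin{enumerate}
\item[{\bf (P1)}] For each $J\in S$, the function $\bar\varphi|J$ has a continuous extension to $\overline J$.
\end{enumerate}
Let $\Phi(a)$ be the value at $\pi(a)$ of the extension of $\bar\varphi|a_0$. Note that $\sup_{[J]}\Phi\le\sup_J\bar\varphi$.
\begin{enumerate}
\item[{\bf (P2)}] $\Phi$ is locally H\"older.
\item[{\bf (P3)}] $\sum_{J\in S}\sup_Je^{\bar\varphi}<\infty$.
\item[{\bf (P4)}] $\sum_{J\in S}\tau(J)\sup_Je^{\bar\varphi-P_L\tau+\varepsilon\tau}<\infty$ for some $\varepsilon>0$.
\end{enumerate}
The number $P_L$ in (P4) is finite under (I4) and (P3). Indeed, a periodic orbit of $F$ gives a liftable measure with $\En(\mu)>-\infty$. Also $\bar\varphi$ is bounded above by (P3), and \eqref{kac} gives $P_L\le h_{top}(f)+\max(0,\sup\bar\varphi)$.

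A Borel function $g$ on $Y$ is \emph{locally H\"older on $Y$}, with rate $0<r<1$, if it is so on each level of the tower, uniformly in the level. That is,
\begin{equation}\label{holder}
|g(f^k\pi a)-g(f^k\pi b)|\le Cr^n
\end{equation}
whenever $n\ge1$, the sequences $a,b\in\check S$ agree for $|i|<n$, and $0\le k<\tau(a)$. If $d(f^k\pi a,f^k\pi b)$ obeys a bound of the same form, every H\"older function on $X$ is locally H\"older on $Y$. We say that $g$ \emph{satisfies the CLT} for $\mu$ if $n^{-1/2}\sum_{i<n}(g\circ f^i-\int g\,d\mu)$ converges in law to a centered, possibly degenerate, normal distribution.

\begin{thm}\label{main}
Assume Conditions \textup{(I1)--(I4)} and \textup{(P1)--(P4)}.
\begin{enumerate}
\item There is exactly one equilibrium measure $\mu_\varphi$ for $\varphi$ in $\mathcal M_L(f,Y)$, and it is ergodic. It equals $\Lift(\nu)$, where $\nu$ is a Gibbs measure for $\Phi^+:=\Phi-P_L\tau$, and $\nu\{\tau\ge n\}$ decays exponentially.
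\item Every bounded locally H\"older function on $Y$ satisfies the CLT for $\mu_\varphi$. So does every $g\in L^1(\mu_\varphi)$ for which $\bar g\circ\pi$ is bounded and locally H\"older on $\check S$.
\item Suppose that $\gcd\{\tau(J)\colon J\in S\}=1$. For each $r<1$ there is $\theta<1$ such that any two bounded locally H\"older functions $g_1,g_2$ on $Y$ with rate $r$ satisfy
$$
|\Cov_{\mu_\varphi}(g_1\circ f^n,g_2)|\le C(g_1,g_2)\,\theta^n .
$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Statement \textup{(1)}]
Proposition~\ref{abramov} and \eqref{kac} give, for $\mu=\Lift(\eta)$ and $s\in\R$,
\begin{equation}\label{energy}
h_\eta(\sigma)+\int(\Phi-s\tau)\,d\eta=Q_\eta\,(\En(\mu)-s).
\end{equation}
The function $P(s):=P_G(\Phi-s\tau)$ is finite for $s\ge P_L-\varepsilon$, by (P4) and Theorem~\ref{shift}. It is a limit of convex functions there, so it is continuous at $P_L$. If $P_L-\varepsilon<s<P_L$, some liftable $\mu$ has $\En(\mu)>s$, and then $P(s)>0$ by \eqref{energy} and Theorem~\ref{shift}(2). Thus $P(P_L)\ge0$.

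Let $\nu=\nu_p$ be the measure given by Theorem~\ref{shift} for $\Psi=\Phi^+$. By \eqref{gibbs} and (P4),
\begin{equation}\label{tail}
\int e^{\varepsilon\tau}d\nu<\infty .
\end{equation}
The measure $\nu$ is ergodic and charges every cylinder, so $\nu(\check S)=1$ by (I3). Hence $\mu_\varphi:=\Lift(\nu)$ is defined and ergodic, and $h_\nu(\sigma)\le Q_\nu h_{top}(f)<\infty$. Theorem~\ref{shift}(3) and \eqref{energy} now give
$$
0\le P(P_L)=Q_\nu\,(\En(\mu_\varphi)-P_L)\le0 .
$$
So $P_G(\Phi^+)=0$ and $\mu_\varphi$ is an equilibrium measure. If $\Lift(\eta)$ is any equilibrium measure, then $h_\eta(\sigma)+\int\Phi^+d\eta=0$ by \eqref{energy}, and $\eta=\nu$ by Theorem~\ref{shift}(2).
\end{proof}

For the other two statements we use the independent words from which $\nu$ is built. Put $t(w):=\sum_i\tau(w_i)$ for $w\in\A$, and $t(\omega):=t(\omega_0)$. Let $\E$ denote expectation under $p^\Z$. Since $\nu(\check S)=1$, we may discard the invariant null set of those $\omega$ for which $c(\omega)\notin\check S$.

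\begin{lem}\label{model}
There is $\delta>0$ with $M:=\E(te^{\delta t})<\infty$. If $(T,\lambda)$ is the tower of height $t$ over $(\A^\Z,\sigma,p^\Z)$, then $\Pi(\omega,j):=f^j\pi c(\omega)$ carries $T$ to $f$ and $\lambda$ to $\mu_\varphi$.
\end{lem}

\begin{proof}
By \eqref{product} and \eqref{tail}, $\sum_{|w|=n}\nu[w]e^{\varepsilon t(w)}\le K_1^n$ for some finite $K_1$. For $2\delta<\varepsilon$, Theorem~\ref{shift}(4) and Jensen's inequality give
$$
\E e^{2\delta t}\le C\sum_{n\ge1}\theta^nK_1^{2\delta n/\varepsilon}.
$$
This is finite for small $\delta$, and then so is $M$. The relation $\Pi T=f\Pi$ follows from (I2). For $g\ge0$,
$$
\int g\circ\Pi\,d\lambda=\frac1{\E t}\,\E\sum_{i<|\omega_0|}\bar g(\pi\sigma^ic(\omega))=\frac{\ell}{\E t}\int\bar g\circ\pi\,d\nu .
$$
Thus the probability measures $\Pi_*\lambda$ and $\Lift(\nu)$ are proportional, hence equal.
\end{proof}

Every word has at least one letter, so \eqref{holder} implies
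\begin{equation}\label{close}
|g\Pi(\omega,j)-g\Pi(\omega',j)|\le Cr^m\quad\text{if }\omega_i=\omega_i'\text{ for }|i|\le m .
\end{equation}

\begin{proof}[Proof of Statement \textup{(2)}]
Subtract its mean from $g$ and put $G(\omega):=\sum_{j<t(\omega)}g\Pi(\omega,j)$. For both classes of observables we have $\E G=0$, $|G|\le Ct$, and
\begin{equation}\label{blocks}
|G(\omega)-G(\omega')|\le Ct(\omega)r^m\quad\text{if }\omega_i=\omega_i'\text{ for }|i|\le m .
\end{equation}
We apply Gordin's martingale method \cite{Gor69}. Let $\mathcal F_k$ be generated by $(\omega_i)_{i\le k}$, and let $G_k:=\E(G|\mathcal F_k)-\E(G|\mathcal F_{k-1})$, so that $G=\sum_{k\in\Z}G_k$ in $L^2$. This difference of conditional expectations annihilates every function of $(\omega_i)_{|i|<|k|}$. Hence $\|G_k\|_2\le Cr^{|k|}$ by \eqref{blocks}. Each $G_k-G_k\circ\sigma^{-k}$ is the coboundary of a function of norm at most $|k|\,\|G_k\|_2$. Summing over $k$,
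$$
G=\zeta+\chi\circ\sigma-\chi,\qquad\zeta:=\sum_kG_k\circ\sigma^{-k},\qquad\chi\in L^2 .
$$
Here $\chi\circ\sigma^N=o(\sqrt N)$ almost surely, and the $\zeta\circ\sigma^i$ are stationary ergodic martingale differences in $L^2$. For such a sequence $N^{-1/2}\sum_{i<N}\zeta\circ\sigma^i$ is asymptotically normal with variance $\|\zeta\|_2^2$ \cite{Bil61}. By Doob's maximal inequality, the martingale oscillates by $O(\sqrt{\gamma n})$ in $L^2$ on any interval of length $\gamma n$. Consequently,
\begin{equation}\label{randomsum}
\frac1{\sqrt n}\sum_{i<N_n}G\circ\sigma^i\ \text{ is asymptotically normal with variance }\frac{\|\zeta\|_2^2}{\E t}
\end{equation}
for any random integers $N_n$ with $N_n/n\to1/\E t$ in probability.

Now let $(\omega,j)$ have law $\lambda$, and let $N_n$ count its visits to the base at times $1,\dots,n$. The ergodic theorem gives $N_n/n\to1/\E t$. With $R(\omega,j):=\sum_{i<j}g\Pi(\omega,i)$,
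$$
\sum_{i<n}g\circ f^i\circ\Pi=\sum_{i<N_n}G\circ\sigma^i+R\circ T^n-R .
$$
The last two terms have laws independent of $n$, so they are negligible after division by $\sqrt n$. Under $\lambda$ the words $\omega_i$ are independent, and all but $\omega_0$ have law $p$. Replace $\omega_0$ by an independent word of law $p$, keeping $N_n$. By \eqref{blocks}, this changes $G\circ\sigma^i$ by at most $Ct(\omega_i)r^{i-1}$ for $i\ge1$. The total change in the sum is thus almost surely bounded in $n$, and \eqref{randomsum} gives the CLT.
\end{proof}

\begin{proof}[Proof of Statement \textup{(3)}]
Let $U_n$ be the probability that $t(\omega_1)+\dots+t(\omega_i)=n$ for some $i\ge0$. The function $\sum U_ns^n=1/(1-\E s^t)$ is meromorphic for $|s|<e^\delta$. If $|s|\le1$ and $\E s^t=1$, then $s^{\tau(J)}=1$ for all $J$, because $p(J)>0$; hence $s=1$. The pole there is simple, and we obtain Kendall's estimate \cite{Ken59}
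$$
U_n\,\E t=1+O(\rho^n)\qquad\text{for some }\rho<1 .
$$

Fix $\gamma>0$ with $2\gamma\log M<\delta/3$, and let $m=\lfloor\gamma n\rfloor$. Partition the tower into \emph{cells} by fixing $j$ and $\omega_{-m},\dots,\omega_m$. The function $H:=\sum_{|i|\le m}t(\omega_i)$ is constant on cells. Markov's inequality gives
$$
\lambda\{H>n/3\}\le e^{-\delta n/3}M^{2m+1},
$$
which is exponentially small in $n$.

Let $E,E'$ be cells on which $H\le n/3$. For a point of $E$, the last prescribed word ends after $k=t(\omega_0)+\dots+t(\omega_m)-j$ steps. For a point of $E'$, the first prescribed word began $k'=j'+t(\omega'_{-1})+\dots+t(\omega'_{-m})$ steps earlier. Both numbers are at most $n/3$. A point of $E$ lies in $T^{-n}E'$ exactly when the words following $\omega_m$ first fill a time interval of length $n-k-k'$ and then spell $\omega'_{-m},\dots,\omega'_m$. By independence,
$$
\lambda(E\cap T^{-n}E')=\lambda(E)\,U_{n-k-k'}\prod_{|i|\le m}p(\omega_i')=\lambda(E)\lambda(E')\big(1+O(\rho^{n/3})\big).
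$$
By \eqref{close}, $g_1\circ\Pi$ and $g_2\circ\Pi$ are constant on each cell up to $O(r^m)$. Summing over pairs of cells gives
$$
|\Cov_{\mu_\varphi}(g_1\circ f^n,g_2)|\le C(g_1,g_2)\big(r^m+\rho^{n/3}+\lambda\{H>n/3\}\big),
$$
and each term decays exponentially at a rate independent of $g_1,g_2$.
\end{proof}

\begin{rmk}\label{variants}
The exponential tail of $\nu$, a hypothesis in \cite[Theorem 4.7]{PSZ}, is automatic by \eqref{tail}. Conversely, suppose that $P_L$ is finite and that $P_G(\Phi^+)=0$ and $Q_\nu<\infty$ are assumed outright, as in \cite[Theorem 4.4]{PSZ}. Then the proof of existence and uniqueness needs only summable variations in place of (P2)--(P4). Statements (2) and (3) need, in addition, only (P2) and an exponential tail.
\end{rmk}

\begin{rmk}\label{necessary}
Statement (3) fails without aperiodicity: let $f$ exchange two points, and let $S$ consist of one of them, with $\tau=2$. The rate $\theta$ must depend on $r$, as $g(x)=\sum_{i\ge0}r^ix_i$ shows for the Bernoulli shift on $\{0,1\}^\Z$.

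Nor can \eqref{holder} be replaced by regularity of $\bar g$, or by H\"older continuity in the metric $d$. Let $f$ be the shift on the sequences in $\{0,1\}^\Z$ without two consecutive ones. Take $S=\{[00],[01]\}$ with inducing times $1$ and $2$, and $\varphi=0$. Then $\mu_\varphi$ is the Parry measure, which is mixing. For continuous $u,u'$ vanishing on $W=[0]$, the functions $g=u-u\circ f$ and $g'=u'-u'\circ f$ have $\bar g=\bar g'=0$. Their correlations are, up to sign, the second differences of $c_n=\Cov(u\circ f^n,u')$, and $c_n\to0$. If these correlations always decayed exponentially, so would $c_n$, and the uniform boundedness principle would give $|c_n|\le C\|u\|_\infty\|u'\|_\infty/n$. This is false for $u=1_{[1]}$ and $u'=u\cdot(u\circ f^n)$ with $n$ large. So some pair $g,g'$ does not have exponential decay. Adding $|g(x)-g(y)|+|g'(x)-g'(y)|$ to the metric makes that pair Lipschitz and affects none of the hypotheses of Theorem~\ref{main}.
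\end{rmk}

\section{Liftability of measures of large entropy}

Let $S^*$ consist of those $J\in S$ for which $f^i(J)$ meets $W$ for some $0<i<\tau(J)$, and let $S_n^*$ be the number of $J\in S^*$ with $\tau(J)=n$. The conditions for liftability are the following.
\begin{enumerate}
\item[{\bf (L1)}] For each $\epsilon>0$ there are $l$ and $N$ such that $\diam f^k(J)<\epsilon$ whenever $\tau(J)>N$ and $l\le k<\tau(J)-l$.
\item[{\bf (L2)}] There is $h>0$ such that $S_n^*\le e^{hn}$ for all large $n$.
\end{enumerate}

\begin{thm}\label{lift}
Let $\{S,\tau\}$ be an inducing scheme of hyperbolic type satisfying \textup{(L1)} and \textup{(L2)}. Every ergodic $f$-invariant measure $\mu$ with $\mu(W)>0$ and $h_\mu(f)>h$ is liftable.
\end{thm}

Let $(\hat X,\hat f,\hat\mu)$ be the natural extension of $(X,f,\mu)$. It is ergodic, and its points are the two-sided orbits $x=(x_i)_{i\in\Z}$. The levels of the tower that lie above $x$ form the set
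$$
\mathcal K(x):=\{k\ge0\colon\tau(x_{-k})>k\}.
$$
The theorem follows at once from the next two lemmas.

\begin{lem}\label{finite}
Under the hypotheses of Theorem~\ref{lift}, $\mathcal K(x)$ is finite for $\hat\mu$-almost every $x$.
\end{lem}

\begin{proof}
Write $B_m(y,\epsilon)=\{y'\colon d(f^iy,f^iy')<\epsilon,\ 0\le i<m\}$. The measure $\mu$ is ergodic with finite positive entropy, so it is non-atomic and the Brin--Katok formula \cite{BK83} applies:
$$
\lim_{\epsilon\to0}\liminf_{m\to\infty}-\frac1m\log\mu(B_m(y,\epsilon))=h_\mu(f)\quad\text{for $\mu$-almost every }y .
$$
Choose $0<h'<h_\mu(f)$ and $\delta>0$ with $(1-2\delta)h'>h$. There are then $\epsilon>0$, a constant $C_1$ and a Borel set $E$ of positive measure such that
$$
\mu(B_m(y,\epsilon))\le C_1e^{-h'm}\qquad(y\in E,\ m\ge1).
$$
Take $l$ and $N$ from (L1), with $N$ so large that (L2) holds for $n>N$. Call $J\in S^*$ \emph{light} if $\tau(J)>N$ and $\mu(J)\le C_1e^{-(1-2\delta)h'\tau(J)}$. The expected number of $k\in\mathcal K(x)$ for which $x_{-k}$ lies in a light element is
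$$
\sum_{J\text{ light}}\tau(J)\mu(J)\le C_1\sum_{n>N}n\,e^{hn}e^{-(1-2\delta)h'n}<\infty .
$$
It therefore suffices to show that, for almost every $x$, the element $J$ containing $x_{-k}$ is light for all sufficiently large $k\in\mathcal K(x)$. Put $n=\tau(J)$, so that $n>k$.

If $k'<k$ also belongs to $\mathcal K(x)$, then $f^{k-k'}(x_{-k})\in W$ and $0<k-k'<n$. So $J\in S^*$ unless $k=\min\mathcal K(x)$.

By the ergodic theorem in both directions of time, for almost every $x$ the longest subinterval of $[-n,n]$ containing no $i$ with $x_i\in E$ has length $o(n)$. Hence, if $k$ is large, there is $j$ with $l\le j\le\delta n$ and $y:=x_{-k+j}\in E\cap f^j(J)$. Let $m=\lceil(1-2\delta)n\rceil$. For large $k$ we have $j+m\le n-l$, so (L1) gives $f^j(J)\subset B_m(y,\epsilon)$. By invariance, $\mu(J)\le\mu(B_m(y,\epsilon))\le C_1e^{-h'm}$, and $J$ is light.
\end{proof}

\begin{lem}
If $\mu$ is ergodic, $\mu(W)>0$, and $\mathcal K(x)$ is almost surely finite, then $\mu$ is liftable.
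\end{lem}

\begin{proof}
Define $T_x\colon\mathcal K(x)\to\mathcal K(\hat fx)$ by $T_xk=k+1$ if $k+1<\tau(x_{-k})$, and by $T_xk=0$ otherwise. In the second case $x_1=F(x_{-k})\in W$, so indeed $0\in\mathcal K(\hat fx)$.

Let $\mathcal K_n(x)\subset\mathcal K(x)$ be the image of $\mathcal K(\hat f^{-n}x)$ under $n$ of these maps. For almost every $x$ these sets are finite and decrease with $n$. They are non-empty, because $x_{-n}\in W$ for infinitely many $n$. So they stabilize at a non-empty set $\mathcal K_\infty(x)$, and $T_x$ maps $\mathcal K_\infty(x)$ onto $\mathcal K_\infty(\hat fx)$. Thus $\sharp\,\mathcal K_\infty\circ\hat f\le\sharp\,\mathcal K_\infty$. The two sides have the same distribution, so they are equal almost surely, and $T_x$ is a bijection between these sets.

We now spread the mass evenly on the fibers, as is usual for finite-to-one extensions (compare \cite{Sar13}). Choose $x$ according to $\hat\mu$ and then $k$ uniformly in $\mathcal K_\infty(x)$. The law of $(x,k)$ is invariant under $(x,k)\mapsto(\hat fx,T_xk)$ and projects to $\hat\mu$. Since $\hat\mu$ is ergodic, almost every ergodic component of this law also projects to $\hat\mu$. Fix such a component.

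The map $(x,k)\mapsto(x_{-k},k)$ carries it to an ergodic invariant measure on the tower of height $\tau$ over $(W,F)$. Such a measure is the normalized product of counting measure and an ergodic $F$-invariant measure $\pi_*\eta$, with $Q_\eta<\infty$. Its image under $(y,k)\mapsto f^ky$ is $\Lift(\eta)$. As $f^k(x_{-k})=x_0$, this image is also $\mu$.
\end{proof}

Combining the two parts gives uniqueness beyond the class of liftable measures.

\begin{thm}\label{combined}
Assume \textup{(I1)--(I4)}, \textup{(L1)} and \textup{(L2)}. Let $\varphi$ satisfy \textup{(P1)--(P4)}, or \textup{(P1)} and the assumptions for existence and uniqueness in Remark~\ref{variants}. If $h_{\mu_\varphi}(f)>h$, then $\mu_\varphi$ is the only equilibrium measure for $\varphi$ in the class of ergodic measures $\mu$ with $\mu(Y)=1$ and $h_\mu(f)>h$.
\end{thm}

\begin{proof}
Every point of $Y$ eventually enters $W$, so $\mu(Y)=1$ implies $\mu(W)>0$. By Theorem~\ref{lift}, the class is contained in $\mathcal M_L(f,Y)$. It contains $\mu_\varphi$, which is the only maximizer of $\En$ on $\mathcal M_L(f,Y)$.
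\end{proof}

\end{document}
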